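\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Rev}{Rev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The First-Order Theory of the Factors of a Morphic Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{factor theory} of an infinite word is the first-order theory of its positions, with their order, their letters, and predicates saying that two factors are equal or are reversals of each other. We show that it is decidable for every uniformly recurrent morphic word and for every power-free fixed point of a nonerasing morphism, with no Pisot hypothesis. For general morphic words it is undecidable. As a consequence, one can decide whether an arbitrary morphic word is quasiperiodic, which answers a question of Lev\'e and Richomme.
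\end{abstract}

\section{Introduction}

An infinite word is \emph{pure morphic} if it is obtained by iterating a morphism on a letter, and \emph{morphic} if it is the image of such a word under a coding. When the morphism is uniform we get the automatic sequences \cite{AS}. For these there is a general way to settle combinatorial questions: write the question in first-order logic with addition, and compile the formula into an automaton \cite{BHMV,CRS,Sh}.

The method has been carried over to morphisms of Pisot type \cite{BH,MSS,CCDO} and to Sturmian words \cite{HM}. In each case it rests on an automaton that adds in a suitable numeration system. Outside the Pisot case, finite automata cannot in general handle the carries \cite{BF}. The monadic second-order theory of a morphic word is always decidable \cite{CT}, but that logic has no predicate for comparing two long factors.

So for a morphism as simple as $0\to0111$, $1\to0$, properties have had to be treated one at a time, as in \cite{Ca,Du1,Du2}, and some have remained open. For example, a word is \emph{quasiperiodic} if the occurrences of a single finite word cover all its positions \cite{Ma}. Lev\'e and Richomme \cite{LR} asked whether this is decidable for the fixed point of a given morphism.

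In many applications addition serves only to say that two factors agree, so we take that relation as basic. For an infinite word $\bx$, and for $i\le j$ and $i'\le j'$, put
\begin{align*}
\Eq(i,j,i',j')&\iff \bx[i..j]=\bx[i'..j'],\\
\Rev(i,j,i',j')&\iff \bx[i..j]\text{ is the reversal of }\bx[i'..j'].
\end{align*}
Both relations are false if $i>j$ or $i'>j'$. The \emph{factor theory} of $\bx$ is the first-order theory of $(\N,<,\Eq,\Rev,n\mapsto\bx[n])$. It can express integer powers, palindromes, borders, special factors, return words and lexicographic order. Our main result is the following.

\begin{thm}\label{thm:main}
There is an algorithm that decides the factor theory of $\bx$, given a presentation of $\bx$, whenever
\begin{itemize}
\item[(a)] $\bx$ is a uniformly recurrent morphic word, or
\item[(b)] $\bx$ is a power-free word obtained by iterating a nonerasing morphism.
\end{itemize}
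\end{thm}

The proof also treats certain uncountable families of $S$-adic words all at once (Theorem~\ref{thm:family}). The next consequence needs no hypothesis on the word.

\begin{cor}\label{cor:quasi}
It is decidable whether a given morphic word is quasiperiodic.
\end{cor}

Uniform recurrence cannot be dropped from (a), and neither purity nor power-freeness can be dropped from (b).

\begin{thm}\label{thm:undec}
There is a cube-free morphic word whose factor theory is undecidable. There is also a word obtained by iterating a nonerasing morphism whose factor theory is undecidable.
\end{thm}

Our language has no predicate for equality of lengths, so we make no claim about fractional or abelian powers. We also give no bound on the running time.

The key idea comes from the proof by Bell and Shallit \cite[\S5]{BS} that rank two is decidable for automatic sequences. They observed that, in the absence of high powers, a bounded number of tiles determines how a tiling sits on a word, \emph{however long the tiles are}. This brings an unbounded tiling condition within reach of first-order logic. They applied it to two unknown tiles, taking the decidability of the logic as given. We apply it to the tiles $\sigma^t(b)$ of a morphism $\sigma$, for all $t$ together, in order to prove that the logic is decidable. The bound on alignments does not depend on $t$. This leaves only finitely many ways in which the low-order digits of four positions can affect $\Eq$, so $\Eq$ is recognized by an automaton whether or not addition is.

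In \S2 we fix notation, and in \S3 we bound repetitions and overlaps. In \S4 we reduce decidability to the regularity of two languages, which we prove in \S5. Theorem~\ref{thm:main} is proved in \S6, Corollary~\ref{cor:quasi} in \S7, and Theorem~\ref{thm:undec} in \S8.

\section{Notation and definitions}

Positions are numbered from $0$. We write $w[i..j]$ for the factor of $w$ from position $i$ to position $j$ inclusive, which is empty if $j<i$, and $w^R$ for the reversal of $w$. A word is \emph{$e$-power-free} if it has no factor $y^e$ with $y$ nonempty, and \emph{power-free} if this holds for some $e$. An infinite word is \emph{uniformly recurrent} if each of its factors occurs infinitely often, with bounded gaps.

If $f$ is a nonerasing morphism and $v=b_1\cdots b_n$, the successive occurrences of $f(b_1),\dots,f(b_n)$ are the \emph{tiles} of the factorization $f(v)$. Given two factorizations of one word, two tiles \emph{meet} if they share a position.

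A \emph{system} consists of a finite alphabet $B$, a letter $a\in B$, a coding $\pi:B\to A$, and a finite nonempty set $\cS$ of nonerasing morphisms $\sigma:B^*\to B^*$ with $\sigma(a)\in aB^+$. We let $D$ be the largest length of a word $\sigma(b)$. For a finite sequence $s=\sigma_1\cdots\sigma_t$ over $\cS$, put $h_s=\sigma_1\circ\cdots\circ\sigma_t$. An infinite sequence $\bs\in\cS^\omega$ defines the words
\[
\bu_\bs=\lim_{t\to\infty}h_{\sigma_1\cdots\sigma_t}(a),\qquad \bx_\bs=\pi(\bu_\bs).
\]
When $\cS$ has one element, there is just one word $\bx_\bs$, and it is morphic.

\begin{defn}
A system is \emph{tame} if there are integers $e$ and $N$ such that
\begin{itemize}
\item[(T1)] every $\bx_\bs$ is $e$-power-free;
\item[(T2)] for all $s\in\cS^*$, $b\in B$ and $v\in B^N$, neither $\pi h_s(v)$ nor its reversal is a factor of $\pi h_s(b)$.
\end{itemize}
\end{defn}

\section{Repetitions and overlaps}

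Moss\'e \cite{Mo} showed that a nonperiodic fixed point of a primitive morphism is power-free, and Durand, Host and Skau \cite{DHS} derived this from linear recurrence. We repeat their argument, because we need its constants to be uniform in $\bs$.

Call a system \emph{primitive} if there is an $m\ge1$ such that, for all $\bs\in\cS^\omega$ and $b\in B$, the word $h_{\sigma_1\cdots\sigma_m}(b)$ contains every letter of $B$ and every length-two factor of $\bu_\bs$. A system consisting of one primitive morphism has this property.

\begin{lemma}\label{lem:prim}
A primitive system in which no $\bx_\bs$ is ultimately periodic is tame.
\end{lemma}

\begin{proof}
Put $C=D^m$. Suppose $s=s's''$ with $|s''|=m$. Then every length $|h_s(b)|$ lies between $\sum_c|h_{s'}(c)|$ and $C\sum_c|h_{s'}(c)|$. If $|s|<m$, every such length lies between $1$ and $C$. So $|h_s(b)|\le C|h_s(c)|$ for all $s,b,c$, and (T2) holds with $N=C+1$.

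Now fix $\bs$. For each $t$, the word $\bx_\bs$ is a product of words $\pi h_{\sigma_1\cdots\sigma_t}(b)$, which we call its tiles of level $t$. Let $\ell_t$ be the least length of a word of this form. Then $\ell_0=1$, $\ell_{t+1}\le DC\ell_t$, and $\ell_t\to\infty$.

Given $n\ge1$, take the least $t$ with $\ell_t\ge n$, so that $\ell_t\le DCn$. A factor of length $n$ lies within two consecutive tiles of level $t$. By primitivity it therefore occurs in every tile of level $t+m$. These tiles have length at most $C^2\ell_t\le Kn$, where $K=DC^3$.

Suppose $y^{2K}$ is a factor of $\bx_\bs$, with $|y|=n$. It contains a whole tile of level $t+m$, and hence all factors of $\bx_\bs$ of length $n$. There are then at most $n$ such factors, so $\bx_\bs$ is ultimately periodic by the Morse--Hedlund theorem. Thus (T1) holds with $e=2K$.
\end{proof}

Without primitivity, different letters may grow at different rates. Let $\sigma$ be a nonerasing morphism, and call a letter $b$ \emph{bounded} if $|\sigma^t(b)|$ is bounded. We use two known facts.
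\begin{itemize}
\item Each letter has an \emph{order of growth}: $|\sigma^t(b)|=\Theta((t+1)^d\lambda^t)$ for some $d\in\N$ and $\lambda\ge1$ \cite{SS}.
\item If $\sigma^\omega(a)$ has arbitrarily long factors made of bounded letters, then it is not power-free \cite{ER,Pa}.
\end{itemize}

\begin{lemma}\label{lem:pure}
Let $\sigma$ be nonerasing, and suppose that $\bx=\sigma^\omega(a)$ is power-free and contains every letter of $B$. Then the system with $\cS=\{\sigma\}$ and $\pi$ the identity is tame.
\end{lemma}

\begin{proof}
Only (T2) needs proof. Factors of $\bx$ made of bounded letters have bounded length. So for some $k$, the image under $\sigma^k$ of each unbounded letter contains at least two unbounded letters. Hence every unbounded letter has $\lambda>1$.

For a letter $c$, let $B_c$ be the set of letters whose order of growth is at most that of $c$. The order of growth of a letter $c'$ is the largest order among the letters of $\sigma^i(c')$. Therefore $\sigma^i(c')\in B_c^*$ if and only if $c'\in B_c$.

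We claim that there is a constant $K$ such that, for all $b,c,t$,
\begin{equation}\label{eq:sub}
\text{every factor $y\in B_c^*$ of $\sigma^t(b)$ satisfies } |y|\le K|\sigma^t(c)|.
\end{equation}
If $c$ is bounded, this holds because $y$ is a factor of $\bx$ made of bounded letters. Otherwise let $(t+1)^d\lambda^t$ be the order of growth of $c$, where $\lambda>1$. Cut $y$ into the largest blocks $\sigma^i(c')$ of the derivation tree of $\sigma^t(b)$ that it contains. For each $i\le t$ there are at most $2D$ of them, since at most two blocks of level $i+1$ meet $y$ without lying in it. Each such $c'$ belongs to $B_c$. So
\[
|y|=O\Big(\sum_{i\le t}(i+1)^d\lambda^i\Big)=O(|\sigma^t(c)|),
\]
which proves \eqref{eq:sub}.

Now suppose that $\sigma^t(v)$ or its reversal is a factor of $\sigma^t(b)$, and let $c$ be a letter of $v$ with the largest order of growth. Then $|\sigma^t(v)|\le K|\sigma^t(c)|$ by \eqref{eq:sub}. So $v$ has at most $K'$ letters of that order, where $K'$ depends only on $\sigma$. These letters cut $v$ into at most $K'+1$ words, each of which has the same property as $v$ and involves only smaller orders. There are at most $|B|$ orders, so induction bounds $|v|$ independently of $t$.
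\end{proof}

\section{First-order logic}

Fix a system. We number positions as Dumont and Thomas do \cite{DT}, with the least significant digit first.

A \emph{digit} is a pair $(b,i)$ with $b\in B$ and $0\le i<D$. Let $s=\sigma_1\cdots\sigma_t$. A string $d=(b_1,i_1)\cdots(b_t,i_t)$ is \emph{$s$-admissible} if $i_k<|\sigma_k(b_k)|$ for $k\le t$ and $b_k=\sigma_{k+1}(b_{k+1})[i_{k+1}]$ for $k<t$. Its \emph{root} is $b_t$, and its \emph{value} is
\[
\val_s(d)=\sum_{k=1}^t\big|h_{\sigma_1\cdots\sigma_{k-1}}\big(\sigma_k(b_k)[0..i_k-1]\big)\big|.
\]
The empty string has root $a$ and value $0$.

For $t\ge1$, the admissible strings with root $b$ describe the branches of the derivation tree of $h_s(b)$. So $\val_s$ maps them bijectively to the positions of $h_s(b)$, and the letter at position $\val_s(d)$ is $\sigma_1(b_1)[i_1]$.

Cutting a branch in two gives the following rule. Let $s=s's''$ and $d=d'd''$, where $|d'|=|s'|\ge1$ and $|d''|=|s''|$, and put $U=h_{s''}(a)$. Then $d$ is admissible with root $a$ if and only if $d'$ is admissible, $d''$ is admissible with root $a$, and the root of $d'$ is $U[p]$, where $p=\val_{s''}(d'')$. In that case
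\begin{equation}\label{eq:cut}
\val_s(d)=|h_{s'}(U[0..p-1])|+\val_{s'}(d').
\end{equation}

Let $L_{\Eq}$ be the set of tuples $(s;d_1,d_2,d_3,d_4)$ in which the $d_k$ are $s$-admissible with root $a$ and their values satisfy $\Eq$ in the word $\pi h_s(a)$. Reading the five components in parallel makes this a language over a finite alphabet. Define $L_{\Rev}$ in the same way.

We use B\"uchi's theorem \cite{Bu}: from a monadic second-order (MSO) formula about infinite sequences over finite alphabets, one can compute a B\"uchi automaton accepting the sequences that satisfy it. In particular, MSO sentences are decidable.

The next proposition asks only that two automata exist. We find them by guessing and then checking an induction, a device familiar from work with {\tt Walnut}; see \cite{Sh,KSS}.

\begin{prop}\label{prop:logic}
Suppose $L_{\Eq}$ and $L_{\Rev}$ are regular. Given the system and a sentence $\varphi$ in the language of the factor theory, one can compute a B\"uchi automaton accepting the sequences $\bs$ for which $\bx_\bs$ satisfies $\varphi$.
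\end{prop}

\begin{proof}
Appending $(a,0)$ to an admissible string with root $a$ preserves admissibility and value. So, given $\bs$, each $n\in\N$ has a unique \emph{code}: an infinite digit sequence that is admissible for $\bs$ and is eventually constant equal to $(a,0)$.

The set of codes is MSO-definable from $\bs$. So is the order, since two codes are compared at the last place where they differ. The letter $\bx_\bs[n]$ is determined by $\sigma_1$ and the first digit of the code.

A finite automaton $M$ over the alphabet of $L_{\Eq}$ gives an MSO-definable relation on quadruples of codes. It holds if, for some $t$ such that all four codes equal $(a,0)$ from place $t$ onwards, $M$ accepts the prefixes of length $t$ of $\bs$ and of the four codes. If $M$ recognizes $L_{\Eq}$ this relation is $\Eq$, and likewise for $\Rev$.

Enumerate all pairs of finite automata, and let $E$ and $R$ be the relations given by the current pair. Test whether the following hold for all $\bs$ and all $i,j,i',j'$, where $\bx=\bx_\bs$:
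\begin{align*}
E(i,j,i',j')\iff{}&\bx[i]=\bx[i']\ \wedge\ \big((i=j\wedge i'=j')\\
&\qquad\vee\ (i<j\wedge i'<j'\wedge E(i+1,j,i'+1,j'))\big),\\
R(i,j,i',j')\iff{}&\bx[i]=\bx[j']\ \wedge\ \big((i=j\wedge i'=j')\\
&\qquad\vee\ (i<j\wedge i'<j'\wedge R(i+1,j,i',j'-1))\big).
\end{align*}
Successor is definable from the order, so this test is an MSO sentence and can be decided. By induction on $j-i$, it succeeds exactly when $E=\Eq$ and $R=\Rev$ for every $\bs$. By hypothesis some pair passes the test.

Once we have such a pair, replace each variable of $\varphi$ by a variable ranging over codes. This gives an MSO formula in $\bs$, to which we apply B\"uchi's theorem.
\end{proof}

\section{Combinatorial lemmas}

The solutions of $f(v)=g(w)$ are accepted by a two-tape automaton that remembers the overhang of one side over the other. This construction is classical in work on morphism equivalence \cite{CF}. In general its size grows with the lengths of the images of the letters. We show that boundedly many states suffice for the solutions that concern us.

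Call $(v,w)$ an \emph{$(e,N)$-solution} if $f(v)=g(w)$, this word is $e$-power-free, and each tile of either factorization meets at most $N$ tiles of the other.

\begin{lemma}\label{lem:key}
Let $B$ be a finite alphabet and let $e,N\ge1$. There is a finite family $\cF$ of subsets of $B^*\times B^*$ with the following property. For all nonerasing morphisms $f,g:B^*\to A^*$, some $F\in\cF$ contains every $(e,N)$-solution and contains only pairs with $f(v)=g(w)$.
\end{lemma}

\begin{proof}
If one of the words $y,z$ is a prefix of the other, let $[y,z]$ be the pair obtained by removing that prefix from both. Consider the following infinite two-tape automaton. Its states are the pairs of words of which at least one is empty. The state $(\epsilon,\epsilon)$ is initial and is the only final state. The transitions are as follows, whenever their targets are defined:
\begin{itemize}
\item from $(\epsilon,z)$, read $b$ on the first tape and go to $[f(b),z]$;
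\item from $(y,\epsilon)$ with $y\ne\epsilon$, read $b$ on the second tape and go to $[y,g(b)]$.
\end{itemize}
After reading $(v_1,w_1)$ the automaton is in the state $[f(v_1),g(w_1)]$, and it always reads from a side that is not ahead. Hence it accepts exactly the pairs with $f(v)=g(w)$.

We will show that the runs on $(e,N)$-solutions visit at most $K$ states in all, where $K$ depends only on $B,e,N$. Deleting the other states then leaves an automaton that accepts a suitable set $F$. Up to renaming states, there are finitely many two-tape automata with at most $K$ states that read one letter of $B$ per transition. So we can take $\cF$ to be the family of sets they accept.

Consider a state other than $(\epsilon,\epsilon)$ on the run of an $(e,N)$-solution. Let $X_0$ be the last tile read on the side that is ahead, and let $Y$ be the next unread tile on the other side. When $X_0$ was read, its side was not ahead. So $Y$ starts inside $X_0$, and the overhang is the suffix of $X_0$ that begins there. It is therefore enough to determine the side and letter of $X_0$, and the position of $Y$ relative to $X_0$.

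Form a chain $X_0,X_1,\dots,X_k$, where $X_{j+1}$ is a tile of the opposite factorization that meets $X_j$ and is strictly longer. Stop when there is no such tile. There are at most $2|B|$ tile lengths, so $k<2|B|$. Let $Z_1,\dots,Z_r$ be the consecutive tiles of the opposite factorization that meet $X_k$. Then $r\le N$, and none of them is longer than $X_k$. So the word $Z_1\cdots Z_r$ contains $X_k$ and has length at most $N|X_k|$.

The word $X_k$ is $e$-power-free. Two of its occurrences at distance at most $|X_k|/e$ would give it a period that small, and hence an $e$-th power as a prefix. So it has at most $eN$ occurrences in $Z_1\cdots Z_r$.

Two tiles that meet a common tile are fewer than $N$ places apart in their own factorization. Put $X_{-1}=Y$. Then $X_{j-1}$ and $X_{j+1}$ both meet $X_j$, while $X_{k-1}$ and all the $Z_i$ meet $X_k$. Consequently all these tiles lie within $\rho=2|B|N$ places of $X_0$ or of $Y$, according to their side.

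Now record the following data:
\begin{itemize}
\item which side is ahead;
\item the letters of $v$ and $w$ within $\rho$ places of $X_0$ and $Y$;
\item which of these places hold $X_0$, $Y$, $X_k$, $Z_1$ and $Z_r$;
\item which of the at most $eN$ occurrences in $Z_1\cdots Z_r$ is the tile $X_k$.
\end{itemize}
Given $f$ and $g$, the record determines the position of $X_k$ relative to $Z_1$. These two tiles lie on opposite sides, so it also determines the position of $Y$ relative to $X_0$, and hence the state. The number of possible records is bounded in terms of $B,e,N$ alone.
\end{proof}

\begin{prop}\label{prop:reg}
For a tame system, $L_{\Eq}$ and $L_{\Rev}$ are regular.
\end{prop}

\begin{proof}
Let $e,N$ be as in (T1) and (T2). Add three new letters to form $\widehat B=B\cup\{\vdash,\dashv,\diamond\}$, and let $\cF$ be the family given by Lemma~\ref{lem:key} for $\widehat B$, $e$ and $N+1$. By the Myhill--Nerode theorem, it suffices to show that each language has finitely many left quotients. We begin with $L_{\Eq}$.

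Fix a nonempty prefix $(s';d'_1,\dots,d'_4)$. If some $d'_k$ is not admissible, the quotient is empty. Otherwise let $b_k$ be the root of $d'_k$, let $o_k$ be its value, and put $H=\pi h_{s'}$. Define a nonerasing morphism $f$ on $\widehat B$ by $f(b)=H(b)$ for $b\in B$, and
\begin{align*}
f(\vdash)&=H(b_1)[o_1..|H(b_1)|-1],\\
f(\dashv)&=H(b_2)[0..o_2],\\
f(\diamond)&=H(b_1)[o_1..o_2].
\end{align*}
The last definition applies when $b_1=b_2$ and $o_1\le o_2$; otherwise $f(\diamond)$ is any nonempty word. Define $g$ in the same way from $b_3,b_4,o_3,o_4$. Choose $F\in\cF$ for the pair $f,g$.

Consider a continuation $(s'';d''_1,\dots,d''_4)$, and put $U=h_{s''}(a)$ and $p_k=\val_{s''}(d''_k)$. By the rule preceding \eqref{eq:cut}, the four full strings are admissible with root $a$ exactly when
\begin{itemize}
\item[(i)] each $d''_k$ is admissible with root $a$, and $U[p_k]=b_k$.
\end{itemize}
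In that case their values are $n_k=|H(U[0..p_k-1])|+o_k$, and they are positions in $W=H(U)$. We have $n_1\le n_2$ and $n_3\le n_4$ exactly when
\begin{itemize}
\item[(ii)] for $k=1$ and $k=3$, either $p_k<p_{k+1}$, or else $p_k=p_{k+1}$ and $o_k\le o_{k+1}$.
\end{itemize}
Assume (i) and (ii). Let $v$ be the word ${\vdash}\,U[p_1+1..p_2-1]\,{\dashv}$ if $p_1<p_2$, and the word $\diamond$ if $p_1=p_2$. Define $w$ in the same way from $p_3,p_4$. Then $W[n_1..n_2]=f(v)$ and $W[n_3..n_4]=g(w)$. We claim that these factors are equal exactly when
\begin{itemize}
\item[(iii)] $(v,w)\in F$.
\end{itemize}

If (iii) holds, they are equal by the choice of $F$. Conversely, suppose $f(v)=g(w)$. This word is $e$-power-free, because $W$ is a prefix of some $\bx_\bs$. Each tile $X$ of either factorization is a factor of some $H(b)$. Among the tiles that meet $X$, all but the first and last lie inside $X$ and are images of letters of $B$. By (T2) there are fewer than $N$ of these. Thus $(v,w)$ is an $(e,N+1)$-solution, and it belongs to $F$.

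Conditions (i)--(iii) depend on the prefix only through the letters $b_1,\dots,b_4$, the truth values of $o_1\le o_2$ and $o_3\le o_4$, and the set $F\in\cF$. So there are finitely many quotients.

For $L_{\Rev}$, replace each $g(c)$ by $g(c)^R$ before choosing $F$, and replace $w$ by $w^R$ in (iii). The argument is otherwise the same, since (T2) also covers reversals.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We need two results of Durand.
\begin{itemize}
\item One can decide whether a morphic word is uniformly recurrent. If it is, one can compute a primitive morphism and a coding that generate it \cite{Du2}.
\item One can decide whether a morphic word is ultimately periodic. If it is, one can compute $y,z$ such that it equals $yz^\omega$ \cite{Du1}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi$ be the sentence to be decided. The algorithm has four steps.

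\medskip\noindent\emph{Step 1.} Test whether $\bx$ is ultimately periodic. If so, its letters, $\Eq$ and $\Rev$ are effectively definable in Presburger arithmetic. Decide $\varphi$ there and stop.

\medskip\noindent\emph{Step 2.} Test whether $\bx$ is uniformly recurrent. If so, compute a primitive presentation. By Lemma~\ref{lem:prim} it is a tame system. Go to Step 4.

\medskip\noindent\emph{Step 3.} Otherwise we are in case (b). Discard the letters that do not occur in $\bx$. By Lemma~\ref{lem:pure} the result is a tame system.

\medskip\noindent\emph{Step 4.} By Proposition~\ref{prop:reg}, the languages $L_{\Eq}$ and $L_{\Rev}$ are regular. Compute the automaton of Proposition~\ref{prop:logic}. Since $\cS$ has one element, $\bx$ satisfies $\varphi$ if and only if the language of this automaton is nonempty.
\end{proof}

The constants $e$ and $N$ never have to be computed. They serve only to guarantee that the search in Proposition~\ref{prop:logic} ends.

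Allowing several morphisms gives the following result. Berth\'e, Karimov and Vahanwala \cite{BKV} proved a theorem of this form for $\omega$-regular properties of $S$-adic words, that is, for a language without $\Eq$ and $\Rev$.

\begin{thm}\label{thm:family}
Consider a system with $|B|\ge2$ in which every word $\sigma(b)$ begins with $a$ and contains every letter of $B$. Suppose that no $\bx_\bs$ is ultimately periodic. Then for each sentence $\varphi$ the set $\{\bs:\bx_\bs\text{ satisfies }\varphi\}$ is effectively $\omega$-regular. In particular, one can decide whether some word of the family satisfies $\varphi$, and whether all of them do.
\end{thm}

\begin{proof}
A length-two factor of $\bu_\bs$ occurs in $\sigma_1(b)a$ for some letter $b$. For any letter $c$, the word $\sigma_2\sigma_3(c)$ has $\sigma_2(a)$ as a proper prefix, so it contains $b$ followed by another letter. Hence $\sigma_1\sigma_2\sigma_3(c)$ contains $\sigma_1(b)a$, and the system is primitive with $m=3$. Now apply Lemma~\ref{lem:prim} and Propositions~\ref{prop:reg} and~\ref{prop:logic}.
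\end{proof}

For instance, this covers the standard Arnoux--Rauzy words whose directive sequences are products of blocks of bounded length, each block beginning with $a$ and containing all letters.

\section{Quasiperiods and palindromes}

\begin{proof}[Proof of Corollary \ref{cor:quasi}]
Call $q$ a \emph{quasiperiod} of $\bx$ if its occurrences cover $\bx$. Such a word is a prefix of $\bx$. First test whether $\bx$ is uniformly recurrent. If it is, apply Theorem~\ref{thm:main} to the sentence
\[
\exists n\ \forall i\ \exists j,k\ \ (j\le i\le k\ \wedge\ \Eq(0,n,j,k)).
\]

Suppose it is not. The set of factors of $\bx$ is the image of a D0L language under a rational transduction. The ET0L languages include the D0L languages, are effectively closed under rational transductions, and have decidable emptiness and finiteness problems \cite{RS}. So we can list the factors of any given length. We can also decide, for a given word $v$, whether infinitely many factors avoid $v$.

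Since $\bx$ is not uniformly recurrent, some prefix $v$ is avoided by infinitely many factors, and we find one by trying the prefixes in turn. A quasiperiod $q$ occurs in every factor of length $2|q|$, and so do its prefixes. Hence $|q|<|v|$.

This leaves finitely many candidates. A nonempty prefix $q$ is a quasiperiod if and only if every factor of length $2|q|$ that begins with $q$ contains a second occurrence of $q$. We can check this from the list of those factors.
\end{proof}

Here is an application of $\Rev$. The \emph{defect} of $\bx$ is the number of positions $n$ at which no palindrome has its first occurrence ending, and $\bx$ is \emph{rich} if its defect is zero; see \cite{BHNR}.

\begin{cor}
For every word covered by Theorem~\ref{thm:main}, one can decide whether the defect is finite, and compute it if so. In particular, richness is decidable for these words.
\end{cor}

\begin{proof}
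The positions in question are defined by the formula
\[
\neg\exists i\ \big(\Rev(i,n,i,n)\ \wedge\ \forall i',n'\ (\Eq(i,n,i',n')\Rightarrow n'\ge n)\big).
\]
One sentence says that they form a bounded set. If it is true, test for $k=0,1,2,\dots$ whether there are exactly $k$ of them.
\end{proof}

\section{Proof of Theorem \ref{thm:undec}}

Elgot and Rabin \cite{ElR}, building on work of R.~M.~Robinson, proved that the weak monadic second-order theory of the positive integers with order and the function $n\mapsto2n$ is undecidable. We interpret this theory in two words.

Let $\mu$ be the Thue--Morse morphism $0\to01$, $1\to10$, and put $T_n=\mu^{2n}(0)$. Define
\[
\mathbf y=a\prod_{n\ge1}\#\,T_n\,\$\,T_{2n},\qquad
\mathbf z=a\prod_{n\ge1}\#\,T_n\,\$\,c^{\,n}.
\]
The word $\mathbf z$ is generated by the nonerasing morphism that acts as $\mu^2$ on $\{0,1\}$, fixes $\#$ and $c$, and sends $\$\to\$c$ and $a\to a\#T_1\$c$.

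For $\mathbf y$, take the morphism that acts as $\mu^2$ on $\{0,1\}$ and as $\mu^4$ on a primed copy of this alphabet, fixes $\#$ and $\$$, and sends $a\to a\#T_1\$T_2'$. Removing the primes from its fixed point gives $\mathbf y$.

The word $\mathbf y$ is cube-free. A cube cannot contain $a$, and it cannot lie in $\{0,1\}^*$, because the Thue--Morse word is cube-free. A cube containing $\$$ contains it three times, and so also contains $\#$. Finally, in a cube containing $\#$, some distance between consecutive occurrences of $\#$ would repeat, whereas these distances increase strictly.

In both words, represent the integer $n\ge1$ by the position of the $n$-th $\#$. The order is then definable, and so is the block $T_n$ that follows this position. Doubling is definable using $\Eq$:
\begin{itemize}
\item in $\mathbf y$, we have $m=2n$ exactly when the block after the $m$-th $\#$ equals the block after the $n$-th $\$$;
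\item in $\mathbf z$, we have $m=2n$ exactly when the $m$-th run of $c$'s is the square of the $n$-th.
\end{itemize}

It remains to represent finite sets. If $p$ is a position in the block $T_M$ after the $M$-th $\#$, put
\[
S(p)=\{n:\ 1\le n<M\text{ and some occurrence of $T_n$ contains }p\}.
\]
The relation $n\in S(p)$ is definable. We claim that every subset $S$ of $\{1,\dots,M-1\}$ equals $S(p)$ for some such $p$.

First, an occurrence of $\mu^k(01)$ in the Thue--Morse word starts at a multiple of $2^k$. This is trivial for $k=0$. For $k\ge1$ the word begins with $0110$, and $11$ starts only at odd positions. So the occurrence starts at an even position and is the image of an occurrence of $\mu^{k-1}(01)$, and the assertion follows by induction.

Now $T_n=\mu^{2n-1}(01)$ and $T_M=\mu^{2n-1}(V_n)$, where $V_n=\mu^{2M-2n+1}(0)$. It follows that $n\in S(p)$ exactly when the letter of $V_n$ whose image contains $p$ belongs to an occurrence of $01$ in $V_n$.

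We have $V_n=\mu^2(V_{n+1})$. In each of $\mu^2(0)=0110$ and $\mu^2(1)=1001$, exactly one of the two middle letters belongs to an occurrence of $01$, whatever the context. Start with any letter of $V_M$. For $n=M-1,\dots,1$ in turn, pass to one of the two middle letters in the image of the current letter, choosing the one in an occurrence of $01$ if and only if $n\in S$. Any position $p$ in the image under $\mu$ of the last letter chosen has $S(p)=S$.

Thus quantification over finite sets translates into quantification over positions. The factor theories of $\mathbf y$ and $\mathbf z$ are therefore undecidable, even without $\Rev$. \qed

\end{document}
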